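# The Milnor attractor of a $C^1$-generic surface diffeomorphism

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Milnor, statistical and minimal attractors of a $C^1$-generic surface diffeomorphism coincide, and that they equal the closure of the union of the hyperbolic attractors. We also prove that, in an area-contracting trapping region, almost every orbit that accumulates on a periodic point converges to a hyperbolic attractor.

## 1. Introduction

Let $f$ be a $C^1$ diffeomorphism of a closed Riemannian manifold $M$, and let $\operatorname{Leb}$ be the normalized volume. Write $\delta_x^n=\frac1n\sum_{i<n}\delta_{f^i(x)}$. There are three standard ways to describe the set where typical orbits end up.

**Definition 1** ([Mi], [GI]).
- The *Milnor attractor* $A_M(f)$ is the smallest closed set that contains $\omega(x)$ for almost every $x$.
- The *statistical attractor* $A_{stat}(f)$ is the smallest closed set that carries all limit points of $(\delta^n_x)$ for almost every $x$.
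- The *minimal attractor* $A_{min}(f)$ is the smallest closed set that carries all limit points of $\frac1n\sum_{i<n}f^i_*\operatorname{Leb}$.

One always has $A_{min}\subset A_{stat}\subset A_M$, and both inclusions can be strict (see [K]). For a $C^2$ Axiom A diffeomorphism all three sets equal the union of the hyperbolic attractors [B]. This fails in $C^1$. Bonatti, Minkov, Okunev and Shilin [BMOS] found a transitive Anosov diffeomorphism whose Milnor attractor is a horseshoe. They deduced that conjugacies need not respect Milnor attractors.

The *coincidence problem* (see [GI], [K]) asks whether the three attractors agree for typical systems. For $C^1$-generic maps, typical orbits are understood near hyperbolic attractors [Q] and under partial hyperbolicity assumptions [HYY], [CYZ]. On surfaces, Araújo [A] proved that a generic diffeomorphism either has infinitely many sinks or has finitely many hyperbolic attractors whose basins cover almost every point. In the first case, this line of argument shows that a typical $\omega$-limit set *meets* the closure of the dissipative periodic orbits (compare [AMS]). It does not control the rest of the $\omega$-limit set, and to my knowledge the problem has remained open on surfaces.

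We solve it there. Throughout, *generic* means belonging to a residual subset of $\operatorname{Diff}^1(M)$, and sinks count as hyperbolic attractors. The homoclinic class of $p$ is denoted by $H(p)$.

**Theorem 1.** *Let $f$ be a generic $C^1$ diffeomorphism of a closed surface.*

**(a)** *The sets $A_{min}(f)$, $A_{stat}(f)$ and $A_M(f)$ all equal the closure of the union of the hyperbolic attractors of $f$.*

**(b)** *For almost every $x$ and every saddle $p\in\omega(x)$, the class $H(p)$ is Lyapunov stable for $f$ or for $f^{-1}$.*

The number of sinks is allowed to be infinite. The theorem does not assert that almost every point lies in the basin of an attractor. That stronger statement would follow from Smale's conjecture on the $C^1$-density of hyperbolicity on surfaces, and it is not proved here.

The first consequence is that the phenomenon found in [BMOS] disappears on a residual set.

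**Corollary 2.** *If two generic surface diffeomorphisms satisfy $g=h\circ f\circ h^{-1}$ for a homeomorphism $h$, then $A_M(g)=h(A_M(f))$.*

*Proof.* Let $\Lambda=\bigcap_{n\ge0}f^n(U)$ be transitive, with $U$ open and $f(\overline U)\subset U$. Then $A_M(f)$ meets $U$, so by (a) some hyperbolic attractor meets $U$. This attractor lies in $\Lambda$, and it equals $\Lambda$ by transitivity. So the hyperbolic attractors are exactly the transitive topological attractors, and these are preserved by conjugacies. ∎

Santiago [Sa] and Guarino, Guihéneuf and Santiago [GGS] studied whether a generic diffeomorphism can have a physical measure on a saddle. They excluded it under density assumptions on the basin. In the area-contracting case no such assumption is needed.

**Corollary 3.** *Let $f$ be a generic surface diffeomorphism, and let $U$ be open with $f(\overline U)\subset U$ and $|\det Df|<1$ on $U$. For almost every $x\in U$, if $\omega(x)$ contains a periodic point, then $x$ lies in the basin of a hyperbolic attractor. Every periodic orbit in $U$ that carries a physical measure is a sink.*

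*Proof.* Let $p\in\omega(x)$ be a saddle. The class $H(p)\subset U$ is not Lyapunov stable for $f^{-1}$, since area contraction forbids an open set $V\subset U$ with $f^{-1}(V)\subset V$. By (b), it is Lyapunov stable for $f$.

Generically, a Lyapunov stable homoclinic class that contains an orbit with Jacobian at most $1$ has a dominated splitting [P]. By (G3) below, $H(p)$ is then a hyperbolic attractor. The last claim follows from Lemma 7(ii). ∎

## 2. Plan of the paper

The method comes from [BMOS]. The measure of the basin of an open set is lower semicontinuous in the map. It can be raised by a surgery on thin stripes of high level along a stable lamination, performed first among bi-Lipschitz maps and then smoothed. In [BMOS] this is done inside a special class of maps, to produce an exceptional example.

We run the argument in the whole of $\operatorname{Diff}^1(M)$, where a generic map admits no definite jump in the measure of a basin. If a set of positive measure kept returning near a saddle whose class is Lyapunov stable in neither time direction, a surgery on stripes would drain it and cause such a jump. This proves (b).

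For (a), semicontinuity arguments dispose of the hyperbolic classes. Non-hyperbolic limit sets need one more ingredient: a closing lemma that controls the Jacobian of an orbit passing near a prescribed point.

Section 3 lists the generic properties that we use. Section 4 states four lemmas and deduces Theorem 1. The surgery is performed in Section 5 and the closing lemma is proved in Section 6. The two remaining lemmas are proved in Section 7.

## 3. Generic properties

Fix a countable base $\mathcal B$ of the topology of $M$. For an open set $O$ and a periodic orbit $P$ of period $\pi$, put
$$B_f(O)=\bigcup_{n\ge0}f^{-n}(O),\qquad j(P)=\frac1\pi\log|\det Df^\pi|_P|.$$
Let $\operatorname{Sinks}(f)$ be the union of the sinks. A generic surface diffeomorphism has the following properties.

- **(G1)** All periodic points are hyperbolic.
- **(G2)** The chain recurrence class of a periodic point $p$ is $H(p)$ [BC]. The closure of the unstable manifold of its orbit is Lyapunov stable [MP]. An unstable branch of $p$ that meets $H(p)$ contains a transverse homoclinic point, by the connecting lemma [H]. The same holds for $f^{-1}$.
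- **(G3)** A homoclinic class with a dominated splitting is a hyperbolic basic set [PS], [ABCD].
- **(G4)** Let $O\in\mathcal B$ and $\delta\in\mathbb Q$. If $f$ is a limit of maps with a sink meeting $O$, then $f$ has a sink meeting $O$. The same holds for hyperbolic periodic orbits that meet $O$ and satisfy $j<\delta$.
- **(G5)** For every $O\in\mathcal B$, the function $g\mapsto\operatorname{Leb}B_g(O)$ is continuous at $f$.

Property (G4) is generic because it concerns countably many open conditions. Property (G5) is generic because the functions in question are lower semicontinuous, as observed in [BMOS].

## 4. The Baire genericity argument

**Lemma 4.** *Let $p$ be a saddle of a surface diffeomorphism $f$, and let $C$ be its chain recurrence class. Consider a local quadrant at $p$, bounded by an unstable branch and a stable branch, neither of which is contained in $C$. Let $X$ be the set of points whose forward orbit accumulates on $p$ from inside the open quadrant. Then there is $O\in\mathcal B$ such that $f$ is a $C^1$-limit of diffeomorphisms $g$ with*
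$$\operatorname{Leb}B_g(O)\ge\operatorname{Leb}B_f(O)+\tfrac14\operatorname{Leb}X.$$

**Lemma 5.** *Let $M$ have any dimension, and suppose that*
$$\limsup_{n\to\infty}\tfrac1n\log|\det Df^n(x)|\le0.\tag{1}$$
*Let $y\in\omega(x)$ be non-periodic, let $O$ be a neighborhood of $y$, and let $\delta>0$. Then $f$ is a $C^1$-limit of diffeomorphisms having a hyperbolic periodic orbit $P$ that meets $O$ and satisfies $j(P)<\delta$.*

**Lemma 6.** *Let $f$ be generic and let $y\notin\overline{\operatorname{Sinks}(f)}$. Let $P_n$ be periodic orbits that contain points converging to $y$. Suppose that their periods tend to infinity and $\limsup j(P_n)\le0$. After passing to a subsequence, $\overline{\bigcup P_n}$ has a dominated splitting. On a surface, the $P_n$ can also be taken to be homoclinically related saddles.*

**Lemma 7.** *Let $f$ be generic and let $\Lambda$ be a hyperbolic basic set.*

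*(i) If $\Lambda$ is not an attractor, then $\{x:\omega(x)\subset\Lambda\}$ has measure zero.*

*(ii) If $\Lambda$ is an attractor, then almost every $x$ in its basin satisfies $\liminf\delta_x^n(O)>0$ for every open set $O$ that meets $\Lambda$.*

*Proof of Theorem 1.* There are countably many saddles, and their stable and unstable manifolds are null sets. We discard these manifolds, together with the sources.

**Part (b).** Suppose that $H(p)$ contains an unstable branch of $p$. By (G2), this branch has a transverse homoclinic point. By the inclination lemma, its iterates accumulate on the whole unstable manifold of the orbit of $p$. So $H(p)$ is the closure of that manifold, and it is Lyapunov stable. The same argument applies to stable branches and $f^{-1}$.

Hence, if $H(p)$ is Lyapunov stable for neither $f$ nor $f^{-1}$, Lemma 4 applies to all four quadrants at $p$. By (G5), each of the four sets $X$ is null. Every remaining point $x$ with $p\in\omega(x)$ belongs to one of them.

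**Part (a).** By Lemma 7(ii) and Fatou's lemma, every hyperbolic attractor lies in $A_{min}(f)$. It remains to show that, for almost every $x$, the set $\omega(x)$ lies in the closure $A$ of the union of these attractors.

We have $\int|\det Df^n|\,d\operatorname{Leb}=1$, so the set $\{|\det Df^n|\ge n^2\}$ has measure at most $n^{-2}$. By the Borel–Cantelli lemma, (1) holds almost everywhere. We also discard the countably many null sets given by Lemma 7(i) for homoclinic classes that are non-attracting basic sets.

Let $x$ be a remaining point, and let $y\in\omega(x)$ be non-periodic and outside $\overline{\operatorname{Sinks}(f)}$. By Lemma 5 and (G4), $f$ has periodic orbits $P_n$ with $j(P_n)<1/n$ that contain points converging to $y$. Their periods tend to infinity, because $y$ is not periodic. By Lemma 6, we may assume that they lie in a single homoclinic class $H$. Then $y\in H$, and $\omega(x)\subset H$ by (G2).

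For each $n$, choose a transitive hyperbolic subset of $H$ that contains $P_n$ and is $1/n$-dense in $H$. It contains a periodic orbit $P_n'$ that is $2/n$-dense in $H$ and spends so much of its period near $P_n$ that $j(P'_n)<2/n$. Lemma 6, applied to the $P_n'$, shows that $H$ has a dominated splitting. By (G3), $H$ is a basic set, and by the choice of $x$ it is an attractor. Thus $y\in A$.

So every non-periodic point of $\omega(x)$ lies in $A$. A periodic point of $\omega(x)$ is a sink or a saddle. In the second case, $x$ is not on the stable manifold of the saddle, so $\omega(x)$ contains a non-periodic point of its unstable manifold. Since $A$ is closed and invariant, it contains the saddle too. ∎

**Remark 8.** Lemma 5 and the first assertion of Lemma 6 hold in every dimension. So, for a generic diffeomorphism of any closed manifold and almost every $x$, each non-periodic point of $\omega(x)$ either is a limit of sinks or lies in a compact invariant set with a dominated splitting.

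## 5. The measure of a basin jumps

In this section we prove Lemma 4. We may assume that $\operatorname{Leb}X>0$. Note that $\omega(x)\subset C$ for all $x\in X$.

### 5.1. Cells near the saddle

Choose points $z^u,z^s\notin C$ on the two branches. There are arbitrarily fine pseudo-orbits from $p$ to $z^u$, so there are no arbitrarily fine ones from $z^u$ back to $p$. By Conley's theory, $f(z^u)$ lies in a trapping region disjoint from $C$. Choose $O\in\mathcal B$ inside this region with $f(z^u)\in O$. Then $B_f(O)$ is disjoint from $X$ and from $W^s(p)$.

Let $q$ be the least multiple of the period of $p$ such that $F=f^q$ has positive eigenvalues $\lambda>1>\mu$ at $p$. Take $C^1$ coordinates $(u,v)$ in which the local unstable manifold is $\{v=0\}$, the local stable manifold is $\{u=0\}$, and the quadrant is $\{u,v>0\}$. Put $\lambda_1=\sqrt\lambda$, and fix $\theta\in(0,1)$ with
$$(\mu/4)^\theta\lambda_1^{1-\theta}>1.\tag{2}$$
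Let $\varepsilon>0$ be small, and put $\eta=\varepsilon\theta/8$.

Take a small square $\Sigma=[0,a]^2$. By the choice of $q$, the iterates $f^l$ with $0<l<q$ send the interior of $\Sigma$ outside $\Sigma$. Replacing $z^u$ and $z^s$ by $F$-iterates, we may assume that $z^u=(u_0,0)$ and $z^s=(0,v_0)$ with $0<u_0,v_0\ll a$. Choose compact neighborhoods $N^u$ of $z^u$ and $N^s$ of $z^s$, both disjoint from $C$, such that $f^T(N^u)\subset O$ for some $T$.

Define curves in $\Sigma$ by
$$V_0=\{u=u_0\},\quad V_{j+1}=F^{-1}(V_j)\cap\Sigma,\qquad H_0=\{v=v_0\},\quad H_{i+1}=F(H_i)\cap\Sigma.$$
The $V_j$ are nearly vertical graphs and the $H_i$ are nearly horizontal graphs. Let $R_{i,j}$ be the cell bounded by $V_j$, $V_{j+1}$, $H_i$ and $H_{i+1}$. We call $i+j$ its *level*. For $j\ge1$ we have $F(R_{i,j})=R_{i+1,j-1}$. We remove from $X$ the null set of points whose orbits meet one of these curves.

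For $z$ in the interior of $R_{i,j}$, let $d^+(z)$ and $d^-(z)$ be the horizontal distances from $z$ to $V_j$ and to $V_{j+1}$. Put
$$\varrho(z)=d^+(z)/d^-(z),\qquad e(z)=\operatorname{dist}(z,H_i\cup H_{i+1}).$$
As $a\to0$, the derivative $DF$ tends to $\operatorname{diag}(\lambda,\mu)$ near $\Sigma$, and the slopes of all the curves tend to zero uniformly. So $F$ multiplies each of $d^\pm$ by $\lambda+o(1)$. For small $a$ and $j\ge1$ we obtain
$$R_{i,j}\subset\{u\le\lambda_1^{-j}\},\qquad e^{-\eta}\le\frac{\varrho(Fz)}{\varrho(z)}\le e^{\eta},\qquad e(Fz)\ge\frac\mu2\,e(z).\tag{3}$$

### 5.2. The surgery

Call the cells $R_{i,n-i}$ with $0\le i<\theta n$ the *stripes of level $n$*. By (3), they lie in $\{u\le w_n\}$, where $w_n=\lambda_1^{-(1-\theta)n}$.

Given $n_0<n_1$, define $h$ on each stripe of level $n\in[n_0,n_1]$ by
$$h(z)=z+\Big(\varepsilon\chi(z)\frac{d^+d^-}{d^++d^-},\ 0\Big),\qquad\chi(z)=\min\Big(1,\frac{e(z)}{w_n}\Big).$$
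Put $h=\mathrm{id}$ elsewhere.

The functions $d^\pm$ are $2$-Lipschitz. So the fraction in this formula is $4$-Lipschitz, and it is at most $w_n$. The function $\chi$ is $1/w_n$-Lipschitz. The displacement vanishes on the boundary of each stripe. Hence $h-\mathrm{id}$ is $5\varepsilon$-Lipschitz, and $h$ is a homeomorphism that preserves every cell.

The displacement is at most $\varepsilon e(z)$, which gives
$$e(hz)\ge\tfrac12e(z).\tag{4}$$
Where $\chi=1$, put $s=d^-/(d^++d^-)$. Then
$$\frac{\varrho(hz)}{\varrho(z)}=\frac{1-\varepsilon s}{1+\varepsilon(1-s)}\le e^{-\varepsilon/2}.\tag{5}$$

Set $g_0=f\circ h$. On the cells of positive index $j$, we have $g_0^q=F\circ h$. As $n_0\to\infty$, the stripes of level at least $n_0$ shrink to a compact segment $I\subset W^s(p)$. We take $n_0$ so large that they miss $\bigcup_{l\le T}f^l(N^u)$. Then $N^u\subset B_{g_0}(O)$.

Let
$$N=N^s\cup F(N^s)\cup N^u\cup F^{-1}(N^u).$$
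This is a compact set disjoint from $C$.

**Proposition 9.** *Suppose that $n_0$ is large enough and $n\in[n_0,n_1]$. If $z\in\operatorname{int}R_{0,n}$ and neither $z$ nor $F^n(z)$ lies in $N$, then $z\in B_{g_0}(O)$.*

*Proof.* For large $n$, the cell $R_{0,n}$ is close to the segment joining $F(z^s)$ to $z^s$. The cell $R_{n,0}$ is close to the segment joining $F^{-1}(z^u)$ to $z^u$. Since $N$ contains neighborhoods of all four endpoints, there is $c>0$, independent of $n$, with
$$e(z)\ge c,\qquad\varrho(F^nz)\le1/c.$$
By (3), $\varrho(z)\le e^{\eta n}/c$.

Put $z_i=(F\circ h)^i(z)\in R_{i,n-i}$. By (3) and (4), $e(z_i)\ge c(\mu/4)^i$. By (2), this exceeds $w_n$ for all $i<\theta n$, once $n_0$ is large. So $\chi(z_i)=1$ at each of these steps, and (3) and (5) give
$$\varrho(z_n)\le c^{-1}e^{2\eta n-\varepsilon\theta n/2}=c^{-1}e^{-\varepsilon\theta n/4}.$$
Thus $z_n\in R_{n,0}$ is close to $V_0$ and to the unstable axis. For large $n_0$ it lies in $N^u$. ∎

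### 5.3. Counting the measure

Put $m=\operatorname{Leb}X$. We choose two compact sets.

- Choose $Y\subset B_f(O)$ with $\operatorname{Leb}(B_f(O)\setminus Y)<m/8$. All its points enter $O$ within a bounded time.
- Choose $X'\subset X$ of measure greater than $3m/4$, and $t_0\ge q$, such that the orbits of $X'$ avoid $N$ from time $t_0$ on.

The finitely many relevant iterates of $Y$, and the iterates of $X'$ up to time $t_0$, are compact and disjoint from $I$. Increase $n_0$ so that they miss all stripes of level at least $n_0$. Then $Y\subset B_{g_0}(O)$.

The orbit of any $x\in X'$ visits cells of arbitrarily high level. Follow such a visit backwards under $F$. We reach a cell $R_{0,n}$, unless one of $x,\dots,f^{q-1}(x)$ already lies in a cell of that level. The latter is impossible when the level is large. So the orbit enters a stripe of level at least $n_0$.

Its first entrance occurs after time $t_0$. It is into a cell $R_{0,n}$, since the $F$-preimage of any other stripe is a stripe of the same level. Choose $n_1$ so that $n\le n_1$ on a subset $X''\subset X'$ of measure greater than $m/2$.

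For $x\in X''$, the orbits under $f$ and $g_0$ agree until this first entrance. Proposition 9 then gives $x\in B_{g_0}(O)$. Since $X\cap B_f(O)=\varnothing$,
$$\operatorname{Leb}B_{g_0}(O)>\operatorname{Leb}B_f(O)+3m/8.$$

Finally, mollify $h-\mathrm{id}$ in the chart. This gives a $C^1$ diffeomorphism $h_1$, arbitrarily $C^0$-close to $h$, with $\|Dh_1-\mathrm{Id}\|\le5\varepsilon$. Any compact subset of $B_{g_0}(O)$ lies in $B_g(O)$ for $g=f\circ h_1$, provided that $h_1$ is close enough to $h$. So $g$ satisfies the required inequality.

Neither $O$ nor $X$ depends on $\varepsilon$, and $g\to f$ in $C^1$ as $\varepsilon\to0$. This proves Lemma 4. ∎

## 6. Dissipative periodic orbits exist

In this section we prove Lemma 5. The shortcuts follow the proof of Hayashi's connecting lemma [H], [BC]. The freedom to choose between the loops that they create was used by Crovisier [C]. Here we use it to control the Jacobian.

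We need Pugh's lemma in the following form (see [BC, Appendix A] and [ABC, §4]).

**Lemma 10** (Pugh). *For every $\eta>0$, there are $N\ge1$ and a finite cover of $M$ by charts with the following property. For every cube $Q$ with $\frac32Q$ in one of the charts, and all $a,b\in Q$, there are points $a=c_0,c_1,\dots,c_N=b$ in $\frac54Q$ such that, for $0\le k<N$,*
$$d(f^kc_k,f^kc_{k+1})\le\eta\,\rho_k(Q),\qquad\rho_k(Q):=d\big(f^k(\tfrac54Q),\,M\setminus f^k(\tfrac32Q)\big).$$

### 6.1. Constants

Put $\varphi=\log|\det Df|$, and fix a $C^1$-neighborhood $\mathcal U$ of $f$. It suffices to find $g\in\mathcal U$ with a periodic orbit that meets $O$ and has $j<3\delta$. A further small perturbation makes that orbit hyperbolic, and $\delta$ is arbitrary.

Choose $K>1$ with the following property. Take any finite family of disjoint small balls $B(z,s)$, and two points in each *core* $B(z,s/K)$. Then there is a diffeomorphism $h$, supported in these balls, that sends the first point of each pair to the second and satisfies
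$$f\circ h\in\mathcal U,\qquad\big|\log|\det Dh|\big|<\delta.$$

An open cube $W$ has a Whitney tiling by cubes $Q$ with $\frac32Q\subset W$, such that each $\frac32Q$ meets at most $D$ other enlarged tiles. The number $D$ depends only on $\dim M$. Apply Lemma 10 with $\eta=(3K)^{-D-2}$.

Since $y$ is not periodic, we can choose a small tiled cube $W\subset O$ in one of the charts such that:

- $y$ is interior to a tile;
- $W,f(W),\dots,f^N(W)$ are pairwise disjoint;
- $\varphi$ oscillates by less than $\delta$ on each of these sets.

We use the following observation twice. A closed walk in a directed graph decomposes into simple cycles. So if $\varphi$ has average less than some number along the walk, the same holds along one of these cycles.

### 6.2. One visit to each tile

The orbit of $x$ visits the tile of $y$ infinitely often. By (1), there are two such visits between which the average of $\varphi$ is less than $\delta$.

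Cut this segment at all its visits to $W$. The resulting excursions, each of length greater than $N$, form a closed walk on the tiles. Extract a simple cycle with average less than $\delta$. We obtain distinct tiles $Q_i$, indexed cyclically, and excursions from $b_i\in Q_i$ to $a_{i+1}\in Q_{i+1}$ that avoid $W$ in between.

Apply Lemma 10 to $a_i,b_i\in Q_i$, and put
$$p_{i,k}=f^k(c^i_k),\qquad p'_{i,k}=f^k(c^i_{k+1}).$$
Replace the first $N$ steps of the $i$-th excursion as follows. At step $k$, jump from $p_{i,k}$ to $p'_{i,k}$, and then apply $f$.

This produces a periodic pseudo-orbit. The average of $\varphi$ over the points to which $f$ is applied is less than $2\delta$. Its only points in $\bigcup_{k<N}f^k(W)$ are the $p_{i,k}$ and $p'_{i,k}$, because the excursions avoid $W$.

### 6.3. Separating the jumps

Fix $k$, and write $p_i=p_{i,k}$ and $\rho_i=\rho_k(Q_i)$. The ball $B(p_i,\rho_i)$ lies in $f^k(\frac32Q_i)$. So it contains $p_l$ for at most $D$ indices $l\ne i$.

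Start with the balls $B(p_i,2K\eta\rho_i)$. The core of each contains both ends of the corresponding jump. Whenever two balls meet, delete the smaller one and multiply the radius of the larger one by $3K$. The new core contains both old balls.

Each enlargement of the ball centered at $p_i$ absorbs a new point $p_l$. After $D+1$ enlargements, its radius would be
$$2K\eta(3K)^{D+1}\rho_i<\rho_i,$$
and it would contain $D+1$ such points. This is impossible. So the procedure ends with disjoint balls inside $f^k(W)$, and both ends of every jump lie in the core of one of them. Balls constructed for different $k$ are also disjoint.

### 6.4. Closing

Regard all these balls as vertices. The true orbit segments between consecutive jumps are then the edges of a closed walk. Extract a simple cycle with average less than $2\delta$.

This cycle enters each of its balls once and leaves it once, both times at points of the core. It meets the balls nowhere else. Choose $h$ as in Section 6.1, sending each entry point to the corresponding exit point.

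The cycle becomes a periodic orbit $P$ of $g=f\circ h\in\mathcal U$, and $j(P)<3\delta$. Along the cycle, the index $k$ increases by one modulo $N$ at each edge. So $P$ passes through a ball with $k=0$, which lies in $W\subset O$. This proves Lemma 5. ∎

## 7. Proofs of the two technical lemmas

*Proof of Lemma 6.* We use the following result of [BGV], which goes back to Mañé for surfaces. For every $\varepsilon>0$, there is $\ell$ such that each periodic orbit of sufficiently large period has one of two properties:

- it has an $\ell$-dominated splitting; or
- after an $\varepsilon$-perturbation of $f$ that preserves the orbit, all its eigenvalues have the same modulus.

Suppose that no subsequence of $(P_n)$ is uniformly dominated. Since $\limsup j(P_n)\le0$, the second alternative, followed by a small homothety given by Franks' lemma, turns $P_n$ into a sink. The perturbations can be made arbitrarily small. By (G4), $y\in\overline{\operatorname{Sinks}(f)}$, a contradiction. So a subsequence is uniformly dominated, and the splitting extends to the closure of its union.

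Now let $M$ be a surface, and write the splitting as $E^-\oplus E^+$. The exponent of $P_n$ along $E^+$ is bounded below by a positive constant for large $n$. Otherwise, a small homothety would again produce sinks near $y$. Since $\limsup j(P_n)\le0$, the exponent along $E^-$ is bounded above by a negative constant.

In an adapted metric [G], put $\alpha=\log\|Df|_{E^-}\|$ and $\beta=\log\|Df|_{E^+}\|$. There is $c>0$ such that $\alpha+c\le\beta-c$ pointwise and, for large $n$, the averages over $P_n$ satisfy $\bar\alpha\le-c$ and $\bar\beta\ge c$.

Some convex combination $\gamma$ of $\alpha+c$ and $\beta-c$ therefore has zero average on $P_n$. Choose $x_n\in P_n$ at which the partial sums of $\gamma$ attain their maximum. For every $k\ge1$,
$$\sum_{i=0}^{k-1}\alpha(f^ix_n)\le-ck,\qquad\sum_{i=1}^{k}\beta(f^{-i}x_n)\ge ck.$$
Under a dominated splitting, such points have local stable and unstable manifolds of uniform size (see [PS] and [ABC, §8]). Along a convergent subsequence of $(x_n)$, these manifolds eventually intersect transversally. So the corresponding orbits are homoclinically related. ∎

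*Proof of Lemma 7.* Basic sets and their continuations $\Lambda_g$ are described by countably many pairs $(\mathcal V,K)$. Here $\mathcal V$ is an open set of diffeomorphisms and $K$ is a compact isolating neighborhood. It suffices to argue in one $\mathcal V$.

(i) The function
$$g\mapsto\operatorname{Leb}\bigcap_{n\ge0}g^{-n}(K)$$
is upper semicontinuous. If $\Lambda_g$ is not an attractor, it vanishes at all $C^2$ maps [B]. So it vanishes on a residual set. Every point whose $\omega$-limit set lies in $\Lambda_g$ eventually enters this null intersection.

(ii) The claim is clear for sinks. For any other attractor, let $\mathcal E(g)$ be the set of equilibrium states of $-\log|\det Dg|_{E^u}|$ on $\Lambda_g$. For a $C^1$ map $g$ and almost every $x$ in the basin, all limit points of $(\delta_x^n)$ belong to $\mathcal E(g)$ [Q], [CCE].

Identify all the $\Lambda_g$ with one set by structural stability. The potential depends continuously on $g$, and the entropy is upper semicontinuous. So $\mathcal E(g)$ is compact and depends upper semicontinuously on $g$. For $C^2$ maps it consists of a single measure of full support [B].

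Thus, for each nonempty relatively open set $O$ in a countable base of the attractor, the condition
$$\min_{\nu\in\mathcal E(g)}\nu(O)>0$$
is open and dense in $\mathcal V$. Intersecting these conditions proves (ii). ∎
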